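\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kb}{{\bar k}}

\title[Kawamata--Viehweg vanishing by base change]{Kawamata--Viehweg Vanishing for Surfaces of del Pezzo type by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bhutani's theorem that Kawamata--Viehweg vanishing holds on surfaces of del Pezzo type over any field of characteristic $p>5$. The proof involves no threefolds. We show that such a surface remains of del Pezzo type over the algebraic closure of its field of constants, and this reduces the theorem to the known case of a perfect field.
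\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of birational geometry in characteristic zero rests on the Kawamata--Viehweg vanishing theorem. In positive characteristic the theorem is false, even on smooth rational surfaces \cite{CT}.

Surfaces of del Pezzo type are an exception. Over perfect fields, they satisfy the vanishing in large characteristic by \cite{CTW}, and for all $p>5$ by \cite{ABL}, where this bound is also shown to be sharp. Over imperfect fields, Das \cite{Das} treated regular del Pezzo surfaces, and Bernasconi and Tanaka \cite{BT} treated the structure sheaf. Bhutani then proved the general statement, for which we give a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{Bhu}}]\label{T1}
Let $k$ be any field of characteristic $p>5$, and let $X$ be a surface of del Pezzo type over $k$. Suppose that $\Delta\geq 0$ is a $\QQ$-divisor with $(X,\Delta)$ klt, and that $D$ is a Weil divisor with $D-(K_X+\Delta)$ nef and big. Then
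\[
H^i(X,\cO_X(D))=0\quad\text{for every } i>0.
\]
\end{theorem}

Imperfect fields occur as residue fields of excellent threefolds. In \cite{Bhu}, Theorem \ref{T1} is combined with the methods of \cite{HW,BK} to show that klt singularities of such threefolds are rational in residue characteristic $p>5$.

The proof in \cite{Bhu} and ours both reduce to the perfect field case \cite{ABL}. The former spreads $X$ out and degenerates it repeatedly, by induction on the transcendence degree of a field of definition. Each step uses resolution and the minimal model program for threefolds, $+$-regularity, and Bhatt's theorem on absolute integral closures. We replace these degenerations with a single base change.

\begin{theorem}\label{T2}
Let $X$ be a surface of del Pezzo type over a field $k$ of characteristic $p>5$, with $H^0(X,\cO_X)=k$. Then $X_\kb$ is a surface of del Pezzo type. In particular, it is normal and klt.
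\end{theorem}

To our knowledge Theorem \ref{T2} is new. Geometric normality in large characteristic was left open in \cite[\S1.3]{BT}.

\begin{remark}\label{R1}
A given boundary need not stay klt over $\kb$. If $F\subset\PP^1\times\PP^1$ is the fibre over a purely inseparable point of degree $p$, then $\frac12F$ acquires the coefficient $p/2$. So we must choose the boundary in Theorem \ref{T2}, and we must get rid of $\Delta$ in Theorem \ref{T1} before changing the field.
\end{remark}

\begin{proof}[Sketch of the proof of Theorem \ref{T1}]
Contracting $D$-negative extremal rays reduces us to the case where $D$ is nef or $\rho(X)=1$. In these cases $\Delta$ is no longer needed, and Theorem \ref{T2} lets us apply \cite{ABL}.

For Theorem \ref{T2}, we may take $k$ separably closed and $X$ regular. Two facts are played against each other. A curve with $K_X\cdot C>0$ has coefficient greater than $1/3$ in every log del Pezzo boundary. A curve whose field of constants is larger than $k$ has all its intersection numbers divisible by $p$. Since $p/3>2$, adjunction prevents a curve with both properties from meeting any $\PP^1_k$ of nonpositive self-intersection. By induction on the Picard number we deduce that no curve has both properties, and that $X_\kb$ is normal. The negative part of the Zariski decomposition of $-K_X$ is then a boundary that stays klt over $\kb$.
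\end{proof}

The plan of running a minimal model program on the minimal resolution comes from \cite{BT}, as do the main ideas of Lemma \ref{l2}. The reduction by $D$-negative contractions is a familiar one; compare the treatment of smooth del Pezzo surfaces in \cite{CT}. No result of \cite{Bhu} is used.

\section{Preliminaries}

\subsection{Definitions}
Curves and surfaces are integral and projective over a field $k$. Degrees and intersection numbers are computed over $k$. For singularities of pairs we follow \cite{Kol}.

\begin{definition}
A \emph{log del Pezzo pair} $(X,B)$ consists of a normal surface $X$ and a $\QQ$-divisor $B\geq0$ such that $(X,B)$ is klt and $-(K_X+B)$ is ample. A surface admitting such a $B$ is \emph{of del Pezzo type}.
\end{definition}

By Kodaira's lemma, we obtain the same class of surfaces if $-(K_X+B)$ is only required to be nef and big.

\begin{definition}
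Let $k$ be separably closed of characteristic $p$. For a curve $C$, let $k_C$ be the algebraic closure of $k$ in the function field of $C$, and put $q_C=[k_C:k]$. We call $C$ \emph{tame} if $q_C=1$ and \emph{wild} otherwise.
\end{definition}

The number $q_C$ is a power of $p$ and a birational invariant of $C$. It divides the degree of every line bundle on $C$, because the normalization of $C$ is a $k_C$-scheme.

A curve $C$ on a regular surface $V$ is \emph{negative} if $C^2<0$. It is a \emph{$(-1)$-curve} if moreover $K_V\cdot C<0$.

\subsection{Related Results}
We begin with the general theory of surfaces over an arbitrary field.

\begin{theorem}\label{MMP}
Let $X$ be a surface of del Pezzo type.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.14 and \S4]{Tan})} $X$ is $\QQ$-factorial, and $\overline{NE}(X)$ is spanned by finitely many curves. Each extremal ray has a contraction $g\colon X\to Z$, with $g_*\cO_X=\cO_Z$ and $\rho(Z)=\rho(X)-1$.
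\item \textup{(\cite[Theorem 3.3]{Tan})} For such a $g$ with $\dim Z\geq1$, let $(X,\Delta)$ be klt and let $D$ be a Weil divisor with $D-(K_X+\Delta)$ nef and big. Then $R^ig_*\cO_X(D)=0$ for $i>0$.
\item \textup{(\cite[Lemmas 2.7 and 2.9]{BT})} The minimal resolution of $X$ is of del Pezzo type. So is every normal surface that is the image of $X$ under a birational morphism.
\end{enumerate}
\end{theorem}

If $(X,\Delta)$ is klt and $g\colon X\to Z$ is the birational contraction of a $(K_X+\Delta)$-negative ray, then $(Z,g_*\Delta)$ is klt, and $g_*$ preserves ampleness, nefness and bigness. In particular, log del Pezzo pairs push forward to log del Pezzo pairs. The contraction of a $(-1)$-curve is the blow-up of a closed point of a regular surface \cite[Theorem 10.5]{Kol}.

A Gorenstein curve $C$ with $\deg\omega_C<0$ is a conic over the field $H^0(C,\cO_C)$ \cite[Lemma 10.6]{Kol}. If this field is separably closed of odd characteristic, diagonalizing the equation shows that $C$ is a projective line over it.

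The remaining results depend on the characteristic. The first is the perfect field case.

\begin{theorem}[{\cite[Theorem 1.1]{ABL}}]\label{perfect}
Theorem \ref{T1} holds when $k$ is algebraically closed.
\end{theorem}

The second concerns regular surfaces with ample anticanonical class. We need it only in Picard rank one.

\begin{theorem}\label{regular}
Let $V$ be a regular surface over a field $k$ of characteristic $p>5$, with $H^0(V,\cO_V)=k$ and $-K_V$ ample.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.6(1)]{BT}, see also \cite{PW})} $V_\kb$ is normal with at worst rational double points.
\item \textup{(\cite[\S6]{Sch}, see also \cite{Hir})} Each of these points has type $A_{p^e-1}$ for some $e\geq1$.
\end{enumerate}
\end{theorem}

\section{Lemmas and Propositions}

In this section $k$ is separably closed of characteristic $p\geq7$, and $(V,B)$ is a log del Pezzo pair with $V$ regular and $H^0(V,\cO_V)=k$. In particular, $-K_V$ is big. We write $b_C$ for the coefficient of a curve $C$ in $B$. These hypotheses are preserved when a $(-1)$-curve is contracted.

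We first record what adjunction says about curves on $V$.

\begin{lemma}\label{l1}
Let $C$ be a curve on $V$.
\begin{enumerate}
\item If $C^2=-nq_C\leq0$, then $C\cong\PP^1_{k_C}$, $K_V\cdot C=(n-2)q_C$, and
\begin{equation}\label{adj}
n(1-b_C)+\frac{(B-b_CC)\cdot C}{q_C}<2 .
\end{equation}
\item If $K_V\cdot C\geq0$, then $C^2<0$. If $K_V\cdot C>0$, then $b_C>1/3$.
\item If $C$ is tame and $C^2\leq0$, then $V$ is smooth over $k$ along $C$, and $b_E<2/7$ for every wild curve $E$ meeting $C$.
\item Suppose that $C$ is tame and meets a curve $C'\neq C$, with $K_V\cdot C\geq0$ and $K_V\cdot C'\geq0$. Then $C'$ is tame and $C\cdot C'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\[
0>(K_V+B)\cdot C=\deg\omega_C+n(1-b_C)q_C+(B-b_CC)\cdot C .
\]
The last two terms are nonnegative, so $\deg\omega_C<0$. Hence $C\cong\PP^1_{k_C}$ and $\deg\omega_C=-2q_C$, which gives both formulas.

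(2) If $C^2\geq0$, then $C$ is nef, and $K_V\cdot C<0$ because $-K_V$ is big. If $K_V\cdot C>0$, then the integer $n$ is at least $3$, and \eqref{adj} gives $b_C>1-2/n\geq1/3$.

(3) A scheme is smooth along any smooth Cartier divisor. Moreover $E\cdot C\geq q_E\geq7$, so \eqref{adj} gives $7b_E<2$.

(4) Put $r=C\cdot C'$. Both curves have $n\geq2$, so \eqref{adj} gives $rb_{C'}<2b_C$ and $rb_C<2q_{C'}b_{C'}$. Therefore $r^2<4q_{C'}$. As $q_{C'}\leq r$, we get $q_{C'}<4$. Thus $q_{C'}=1$, and then $r=1$.
\end{proof}

Next we identify the end products of the minimal model program. Rational Mori fibre spaces over separably closed fields are listed in \cite[Corollary 4.44]{BFSZ}; here rationality is part of the conclusion.

\begin{lemma}[{cf.\ \cite[\S\S1.1--1.2]{BT}}]\label{l2}
If some extremal ray of $V$ is not spanned by a negative curve, then $V$ is $\PP^2_k$ or a Hirzebruch surface over $k$. In particular, this holds if $V$ has no $(-1)$-curve.
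\end{lemma}

\begin{proof}
The second assertion follows from the first, since $K_V$ is negative on some extremal ray. Let $g\colon V\to T$ contract the given ray. Then $\dim T\leq1$.

Suppose that $T$ is a point, so that $\rho(V)=1$ and $-K_V$ is ample. Since $\kb/k$ is purely inseparable, $\rho(V_\kb)=1$. By Theorem \ref{regular}(1), the minimal resolution $W$ of $V_\kb$ is a weak del Pezzo surface, and it has $9-K_W^2\leq8$ exceptional curves. If there are any, Theorem \ref{regular}(2) forces them to form a single $A_6$, and $K_W^2=3$. Together with $K_W$ they then span a finite index sublattice of the unimodular lattice $\operatorname{Pic}W$ with discriminant $21$. This is impossible, as $21$ is not a square. Hence $V_\kb\cong\PP^2_\kb$, and $V\cong\PP^2_k$ because $k$ is separably closed.

Suppose that $T$ is a curve. The generic fibre is a regular conic, which is smooth because $p$ is odd. By Tsen's theorem it has a point over a finite purely inseparable extension of $k(T)$. A conic with a point of odd degree has a rational point, so $g$ has a section $\sigma$. Since $\rho(V)=2$, each closed fibre has the form $g^*t=mC$, and $k(t)\subseteq k_C$. From
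\[
[k(t):k]=\sigma\cdot g^*t\geq mq_C
\]
and Lemma \ref{l1}(1) we get $m=1$ and $C\cong\PP^1_{k(t)}$. So $g$ is a $\PP^1$-bundle, and $K_V^2=-4\deg\omega_T$.

It remains to see that $\deg\omega_T<0$, for then $T\cong\PP^1_k$. If $-K_V$ is nef, this follows from $K_V^2>0$. Otherwise take a curve $\Gamma$ with $K_V\cdot\Gamma>0$. By Lemma \ref{l1} it is a horizontal projective line with $b_\Gamma>1/3$. As $B$ has degree less than $2$ on the generic fibre, $\Gamma\to T$ has degree at most $5$ and is therefore separable. The Hurwitz formula gives $\deg\omega_T<0$.
\end{proof}

The following lemma is the key to the induction.

\begin{lemma}\label{l3}
Suppose that $V$ has exactly one $(-1)$-curve $E$, and that every curve $C$ with $K_V\cdot C>0$ is tame. Then $E$ meets the smooth locus of $V$. If $E$ is wild, then $b_E<2/7$.
\end{lemma}

\begin{proof}
By Lemma \ref{l1}(3), we may assume that $E$ is wild and meets no tame negative curve. Then $V$ is neither a plane nor a Hirzebruch surface, so negative curves span $\overline{NE}(V)$ by Lemma \ref{l2}. Some effective combination of them is thus ample. Its support meets every curve and is connected by the Hodge index theorem. So the union of all negative curves is connected.

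Every negative curve $C\neq E$ has $K_V\cdot C\geq0$. By Lemma \ref{l1}(4) and our assumption on $E$, a tame negative curve never meets a wild negative curve. Hence \emph{all negative curves are wild}. By hypothesis and Lemma \ref{l1}(2), $-K_V$ is then nef, so $K_V^2>0$.

By Lemma \ref{l2}, $V$ is obtained by successive blow-ups from a smooth surface $V_0$ with $K_{V_0}^2\leq9$. The exceptional curves are wild, so each blow-up lowers $K^2$ by a power of $p$ that is at least $7$. Thus there is just one blow-up, its centre $x$ has degree $7$, its exceptional curve is $E$, and $K_V^2\leq2$. Since $-K_V$ is nef and big,
\[
0<K_V\cdot(K_V+B)\leq K_V^2+b_EK_V\cdot E\leq2-7b_E .
\]

Finally, $k(x)/k$ has prime degree, so $\Omega_{k(x)/k}$ is one-dimensional. The exact sequence
\[
\mathfrak m_x/\mathfrak m_x^2\longrightarrow\Omega_{V_0/k}\otimes k(x)\longrightarrow\Omega_{k(x)/k}\longrightarrow0
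\]
provides $f\in\mathfrak m_x$ with $df\neq0$ at $x$. The germ $\{f=0\}$ is smooth over $k$. Its strict transform is isomorphic to it, so is a smooth Cartier divisor through a point of $E$. Hence $V$ is smooth at that point.
\end{proof}

In characteristic $7$ we also need a fact about plane curves.

\begin{lemma}\label{l4}
A wild curve of degree $p$ in $\PP^2_k$ has multiplicity $1$, $2$ or $p$ at each of its closed points.
\end{lemma}

\begin{proof}
A wild curve is nowhere smooth, so the partial derivatives of its equation $\varphi$ are divisible by $\varphi$ and hence zero. After scaling and permuting the coordinates, $\varphi=u^p+av^p+cw^p$ with $a\notin k^p$. Choose a derivation $\partial$ of $k$ with $\partial a=1$, and let it act on coefficients. It lowers multiplicities by at most one. So if $\varphi$ has multiplicity at least $3$ at $x$, then
\[
\partial\varphi=v^p+(\partial c)w^p\qquad\text{and}\qquad\varphi-a\,\partial\varphi=u^p+(c-a\,\partial c)w^p
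\]
have multiplicity at least $2$ at $x$. In particular $x$ lies in the chart $w=1$. For $\lambda\notin k^p$, each of $u^p+\lambda$ and $v^p+\lambda$ defines a regular curve in this chart. Hence $\partial c$ and $c-a\,\partial c$ lie in $k^p$, and $x=(\alpha,\beta)$ is a rational point. Then $\varphi=(u-\alpha)^p+a(v-\beta)^p$ has multiplicity $p$ at $x$.
\end{proof}

\begin{proposition}\label{P1}
The following hold.
\begin{enumerate}
\item Every curve $\Gamma$ on $V$ with $K_V\cdot\Gamma>0$ is tame.
\item $V_\kb$ is normal with at worst rational double points.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\rho(V)$. Both claims are clear for the plane and for Hirzebruch surfaces, so by Lemma \ref{l2} we may assume that $V$ has a $(-1)$-curve.

(1) Suppose that $\Gamma$ is wild, and put $b=b_\Gamma>1/3$. Contract $(-1)$-curves other than the image of $\Gamma$ for as long as possible. We obtain a log del Pezzo pair $(U,B_U)$ with a wild curve $\Gamma_U$ of coefficient $b$. Since $\Gamma$ is not a $(-1)$-curve, $\rho(U)<\rho(V)$, and so (1) holds on $U$. As $b>2/7$, Lemma \ref{l3} shows that $\Gamma_U$ is not a $(-1)$-curve. Thus $U$ has no $(-1)$-curve, and Lemma \ref{l2} applies.

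On a Hirzebruch surface, $\Gamma_U$ would meet a minimal section or a fibre over a rational point, contrary to Lemma \ref{l1}(3). Hence $U=\PP^2_k$. Now $b\deg\Gamma_U<3$ gives $\deg\Gamma_U\leq8$. Since $q_\Gamma$ divides this degree,
\[
\deg\Gamma_U=q_\Gamma=p=7\qquad\text{and}\qquad 2<7b<3 .
\]
The pair $(U,B_U)$ is klt and $7b>2$, so $\Gamma_U$ has no point of multiplicity $7$. By Lemma \ref{l4}, its multiplicities are at most $2$.

Let $d_i$ be the degrees of the successive centres of $V\to U$, and let $\mu_i$ be the multiplicities there of the strict transforms of $\Gamma_U$. These do not increase under blowing up, so $\mu_i\leq2$. Writing $\Gamma^2=-7n$, we find from Lemma \ref{l1}(1) that
\[
7(n-4)=(2K_V+\Gamma)\cdot\Gamma=7+\sum_i d_i\mu_i(2-\mu_i)\geq7 .
\]
So $n\geq5$, and \eqref{adj} gives $b>3/5$. This contradicts $7b<3$.

(2) Suppose that the non-smooth locus of $V$ contains a curve $E$. Contracting a $(-1)$-curve other than $E$ would contradict the inductive hypothesis. So $E$ is the only $(-1)$-curve, which contradicts (1) and Lemma \ref{l3}. Therefore $V_\kb$ has finitely many singular points. It is also Gorenstein, hence normal.

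Let $\pi\colon W\to V_\kb$ be a resolution. By Lemma \ref{l2}, $W$ is rational, so $H^1(W,\cO_W)=0$. Since $-K_V$ is big, $H^2(V_\kb,\cO_{V_\kb})=0$ by Serre duality. The Leray spectral sequence gives $R^1\pi_*\cO_W=0$. The singularities of $V_\kb$ are thus rational and Gorenstein, that is, rational double points.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
Normality and the klt condition are preserved by separable algebraic extensions, and $X$ is geometrically connected. So we may assume that $k$ is separably closed. Let $\mu\colon V\to X$ be the minimal resolution. By Theorem \ref{MMP}(3) there is a log del Pezzo pair $(V,B)$. By Proposition \ref{P1}, $V_\kb$ is normal. Since $\mu_*\cO_V=\cO_X$ persists under flat base change, $X_\kb$ is normal too. By Theorem \ref{MMP}(3) again, it suffices to show that $V_\kb$ is of del Pezzo type.

Let $-K_V=P+N$ be the Zariski decomposition. Thus $P$ is nef and big, and $N$ is an effective $\QQ$-divisor whose components are orthogonal to $P$ and have negative definite intersection matrix. Since $-K_V-B$ is nef, the minimality of the negative part gives $N\leq B$. So $(V,N)$ is klt. We claim that $(V_\kb,N_\kb)$ is klt. As $-(K_V+N)=P$ is nef and big, this will prove the theorem.

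Let $h\colon V\to U$ successively contract $(-1)$-curves in the support of $N$ and of its images, until none is left, and put $M=h_*N$. The contracted curves are orthogonal to $P$, so
\[
K_V+N=h^*(K_U+M).
\]
Hence $(U,M)$ is klt, and it is enough to show that $(U_\kb,M_\kb)$ is klt. Away from $M_\kb$ this follows from Proposition \ref{P1}(2), applied to $U$.

Every component $C$ of $M$ satisfies $K_U\cdot C\geq0$ and $(K_U+M)\cdot C=0$. For a connected component $M_0$ of $M$ we therefore have $K_U\cdot M_0=-M_0^2>0$. By Proposition \ref{P1}(1), $M_0$ contains a tame curve. By Lemma \ref{l1}(4), all curves in $M_0$ are tame, and two of them that meet have intersection number $1$.

The components of $M$ are thus smooth curves in the smooth locus of $U$, and they meet pairwise transversally at rational points. Blowing up these points gives a log resolution of $(U,M)$. Its base change is a log resolution of $(U_\kb,M_\kb)$ with the same coefficients and discrepancies. This proves the claim.
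\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may replace $k$ by $H^0(X,\cO_X)$. By Theorem \ref{T2} there is a log del Pezzo pair $(X_\kb,\Theta)$. Flat pullback preserves reflexive sheaves, so
\begin{equation}\label{bc}
H^i(X,\cO_X(D))\otimes_k\kb\cong H^i(X_\kb,\cO_{X_\kb}(D_\kb)).
\end{equation}
We argue by induction on $\rho(X)$.

\smallskip
\noindent\underline{\textbf{Base case}}: $\rho(X)=1$.

Here $\Delta$ is nef, so $D-K_X$ is nef and big. Theorem \ref{perfect}, applied to the klt pair $(X_\kb,0)$, shows that \eqref{bc} vanishes for $i>0$.

\smallskip
\noindent\underline{\textbf{Inductive step}}: $\rho(X)\geq2$.

If $D$ is nef, then $D_\kb-(K_{X_\kb}+\Theta)$ is ample, and we conclude by applying Theorem \ref{perfect} to $(X_\kb,\Theta)$.

Otherwise, let $g\colon X\to Z$ contract an extremal ray on which $D$ is negative. Then $\dim Z\geq1$, and Theorem \ref{MMP}(2) gives
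\[
H^i(X,\cO_X(D))\cong H^i(Z,g_*\cO_X(D)).
\]
If $Z$ is a curve, then $D$ has negative degree on the generic fibre. So $g_*\cO_X(D)=0$, and we are done.

If $g$ is birational with exceptional curve $E$, then $D=g^*g_*D+aE$ with $a>0$, and hence $g_*\cO_X(D)=\cO_Z(g_*D)$. The surface $Z$ is of del Pezzo type. The pair $(Z,g_*\Delta)$ is klt, because $(K_X+\Delta)\cdot E\leq D\cdot E<0$. Finally, $g_*D-(K_Z+g_*\Delta)$ is nef and big. Since $\rho(Z)<\rho(X)$, the inductive hypothesis gives $H^i(Z,\cO_Z(g_*D))=0$ for $i>0$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL}
{\sc Arvidsson, E., Bernasconi, F., and Lacini, J.}
On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic.
{\em Compos. Math. 158} (2022), 750--763.

\bibitem{BFSZ}
{\sc Bernasconi, F., Fanelli, A., Schneider, J., and Zimmermann, S.}
Explicit Sarkisov program for regular surfaces over arbitrary fields and applications.
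arXiv:2404.03281.

\bibitem{BK}
{\sc Bernasconi, F., and Koll\'ar, J.}
Vanishing theorems for threefolds in characteristic $p>5$.
{\em Int. Math. Res. Not.} (2023), 2846--2866.

\bibitem{BT}
{\sc Bernasconi, F., and Tanaka, H.}
On del Pezzo fibrations in positive characteristic.
{\em J. Inst. Math. Jussieu 21} (2022), 197--239. Numbering as in arXiv:1903.10116.

\bibitem{Bhu}
{\sc Bhutani, S.}
On Kawamata--Viehweg vanishing for surfaces of del Pezzo type over imperfect fields.
arXiv:2509.18397.

\bibitem{CT}
{\sc Cascini, P., and Tanaka, H.}
Smooth rational surfaces violating Kawamata--Viehweg vanishing.
{\em Eur. J. Math. 4} (2018), 162--176.

\bibitem{CTW}
{\sc Cascini, P., Tanaka, H., and Witaszek, J.}
On log del Pezzo surfaces in large characteristic.
{\em Compos. Math. 153} (2017), 820--850.

\bibitem{Das}
{\sc Das, O.}
Kawamata--Viehweg vanishing theorem for del Pezzo surfaces over imperfect fields of characteristic $p>3$.
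{\em Osaka J. Math. 58} (2021), 477--486.

\bibitem{HW}
{\sc Hacon, C.~D., and Witaszek, J.}
On the rationality of Kawamata log terminal singularities in positive characteristic.
{\em Algebr. Geom. 6} (2019), 516--529.

\bibitem{Hir}
{\sc Hirokado, M.}
Deformations of rational double points and simple elliptic singularities in positive characteristic.
{\em Osaka J. Math. 41} (2004), 605--616.

\bibitem{Kol}
{\sc Koll\'ar, J.}
{\em Singularities of the minimal model program}.
Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem{PW}
{\sc Patakfalvi, Z., and Waldron, J.}
Singularities of general fibers and the LMMP.
{\em Amer. J. Math. 144} (2022), 505--540.

\bibitem{Sch}
{\sc Schr\"oer, S.}
Singularities appearing on generic fibers of morphisms between smooth schemes.
{\em Michigan Math. J. 56} (2008), 55--76.

\bibitem{Tan}
{\sc Tanaka, H.}
Minimal model program for excellent surfaces.
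{\em Ann. Inst. Fourier 68} (2018), 345--376.

\end{thebibliography}

\end{document}
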